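\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\hd}{\hat\delta}
\DeclareMathOperator{\Res}{Res}

\title{\bf Celestial $Lw_{1+\infty}$ Symmetries of Null Hypersurfaces without Self-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the celestial $Lw_{1+\infty}$ algebra acts canonically on the phase space of full vacuum general relativity on a null hypersurface at finite distance. Earlier realizations at finite distance assumed self-duality or were truncated at linear order. We introduce a chiral parametrization of the intrinsic metric and a complex dressed time. In these variables, the on-shell Einstein--Hilbert symplectic structure is exactly of Ashtekar--Streubel form, up to a decoupled corner term, and the Raychaudhuri and Damour equations are the spin $0$ and spin $1$ members of the celestial recursion relations. We construct surface charges of every spin, conserved wherever the shear vanishes, and compute the Poisson algebra of their fluxes to all orders in the fields. The result holds for any cosmological constant, expansion and twist. It covers real Lorentzian solutions radiating in both helicities, provided the shear is switched off at the final cut.
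\end{abstract}

\tableofcontents

\section{Introduction}

The celestial $Lw_{1+\infty}$ algebra was found in the soft and collinear limits of graviton amplitudes \cite{GHPS,Strominger}, and has a geometric origin in twistor space \cite{AMS}. At null infinity, its canonical realization rests on the Ashtekar--Streubel symplectic structure \cite{AS} and on a hierarchy of recursion relations for higher-spin charge aspects \cite{FPR,Geiller}. This realization is now known non-perturbatively \cite{KMRY,CF1,CF2}.

The problem is harder on a null hypersurface in the bulk, which we will call a horizon for short. There, the radiation is carried by the intrinsic metric. The symplectic structure is non-linear, and the Raychaudhuri constraint couples the radiative modes to the area element. This phase space has been studied in detail \cite{Reisenberger,HF,Wieland,CFP,Adami,CFL1,CFL2}, see also \cite{CFL3,Reduction} for recent developments.

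Ruzziconi and Zwikel \cite{RZ1,RZ2} identified $Lw_{1+\infty}$ at a horizon using the subleading term in the radial expansion of the symplectic structure. Their construction imposes self-duality conditions, which exclude real radiative Lorentzian solutions, and is explicit up to spin $2$. It is also partially off-shell: as they point out, the subleading potential reduces to boundary terms once all the constraints hold. Two later works go further. Kmec, Mason and Ruzziconi \cite{KMR} defined charges of every spin, with flux-balance laws, on null hypersurfaces of generic spacetimes, but their Hamiltonian interpretation is limited to null infinity or to the self-dual theory. De Simone \cite{DeSimone} used a dynamical reference frame to bring the bulk symplectic form close to that of Ashtekar and Streubel, and derived the $w_{1+\infty}$ bracket on an arbitrary null hypersurface, truncated at linear order. To our knowledge, no exact canonical realization at finite distance has been given in the full theory.

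The purpose of this paper is to give one. We work with the leading symplectic structure and impose all of Einstein's equations.

\paragraph{Summary of the results}
We consider a caustic-free null segment whose shear vanishes to infinite order on its final cut. $(i)$ We find exact Darboux coordinates $(N,C)$ in which the Einstein--Hilbert symplectic structure takes the Ashtekar--Streubel form, see \eqref{AS}. $(ii)$ We show that the Raychaudhuri and Damour equations are the $s=0$ and $s=1$ recursion relations \eqref{rec}. $(iii)$ We construct surface charges of all spins with an exact flux-balance law \eqref{flux}. $(iv)$ We prove that the integrated fluxes are canonical generators obeying the celestial bracket \eqref{main}, with no truncation. The whole loop algebra $Lw_{1+\infty}$ acts on the data whose radiation avoids the initial cut and the two poles of the modes. Arbitrary smooth parameters of spin $s\geq2$ act without these two restrictions. Arbitrary smooth parameters of spin $0$ and $1$ require two additional corner fields. The precise statements are in Section \ref{sec:realizations}.

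The new ingredients are $(i)$ and $(ii)$. For $(iii)$ and $(iv)$, we use the time-dependent symmetry parameters introduced at null infinity in \cite{KMRY,CF2}. We give the full argument, because our time variable is complex and field-dependent and the hypersurface has boundaries. Our charge aspects are not the Weyl scalars used in \cite{RZ2}: they extend the usual horizon charges to higher spin.

\paragraph{Organization of the paper}
Section \ref{sec:solution} defines the phase space. Section \ref{sec:AS} derives the Darboux coordinates and the recursion relations. Section \ref{sec:sym} constructs the charges, computes their algebra and evaluates the lowest ones on black hole horizons. We discuss the scope of the result in Section \ref{sec:disc}. Appendix \ref{app:Damour} treats the Damour equation, and Appendix \ref{app:faithful} shows that the generators are linearly independent.

\section{Solution space and leading phase space}
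\label{sec:solution}

In this section, we recall the constraints and the presymplectic potential on a null hypersurface, and we specify our variables and boundary conditions.

\subsection{Gauge choice and constraints}

We use Gaussian null coordinates,
\begin{equation}
\begin{gathered}
ds^2=-Vdv^2+2\,dv\,dr+\gamma_{AB}(dx^A-W^Adv)(dx^B-W^Bdv),\\
\gamma_{AB}=q_{AB}+O(r),\qquad V=rV_1+O(r^2),\qquad W^A=rP^A+O(r^2).
\end{gathered}
\end{equation}
The horizon $\cH=[v_-,v_+]\times S$ lies at $r=0$, where $S$ is a closed oriented surface. Its initial and final cuts are $S_-$ and $S_+$. All fields are smooth, and a prime denotes $\partial_v$. We set
\begin{equation}
q_{AB}=\sqrt q\,\bar q_{AB},\qquad \theta=(\ln\sqrt q)',\qquad \theta_{AB}=\bar q_{AB}',\qquad k=\tfrac12(V_1+\theta),
\end{equation}
and raise the indices of $\theta_{AB}$ with $\bar q^{AB}$.

We fix a real $v$-independent reference metric $\mathring q_{AB}=2m_{(A}\bar m_{B)}$ on $S$. Spin weights refer to this dyad, and $\eth$, $\bar\eth$ are the covariant derivatives of $\mathring q$ along $m^A$, $\bar m^A$. We write $\cA=\sqrt q/\sqrt{\mathring q}$ and $\oint=\int_Sd^2x\sqrt{\mathring q}$.

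We use two standard results, in the form given in Section 2 of \cite{RZ2}. First, for any cosmological constant $\Lambda$, the vacuum equations imply the Raychaudhuri and Damour equations
\begin{align}
\cA''-k\cA'+\tfrac14\cA\,\theta_{AB}\theta^{AB}&=0,\label{Ray}\\
(\cA P_A)'-\cA\,(2\partial_Ak-\nabla_B\theta^B{}_A)&=0,\label{Dam}
\end{align}
where $\nabla$ is the connection of $q_{AB}$. The other equations determine the higher orders in $r$ from data on one cut. We hold these data and $P_A$ fixed on $S_+$. A solution, as a formal power series in $r$, is then the same as a pair $(q_{AB},k)$ obeying \eqref{Ray}. Second, up to a $\delta$-exact term, the Einstein--Hilbert presymplectic potential on $\cH$ is
\begin{equation}\label{pot}
\Theta=-\frac1{8\pi G}\int dv\oint\vartheta,\qquad
\vartheta=\cA\left(\tfrac14\theta^{AB}\delta\bar q_{AB}+\delta k\right).
\end{equation}
The presymplectic form is $\Om=\delta\Theta$.

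\subsection{Chiral parametrization and boundary conditions}

We parametrize the intrinsic metric by $\cA$ and two fields $h$, $b$ of spin weights $-2$, $+2$:
\begin{equation}\label{param}
q_{AB}=2\cA\,e_{(A}\tilde e_{B)},\qquad e_A=\bar m_A+h\,m_A,\qquad \tilde e_A=m_A+b\,e_A .
\end{equation}
Since $e\wedge\tilde e=\bar m\wedge m$, this agrees with the definition of $\cA$. The field $h$ is the Beltrami differential, used as null datum in \cite{Reisenberger,CFL1}. The real positive metrics are exactly those with
\begin{equation}\label{real}
\cA>0,\qquad |h|<1,\qquad b=\frac{\bar h}{1-|h|^2}.
\end{equation}
From $m_A=\tilde e_A-be_A$ we get $\delta(q_{AB}/\cA)=2\,\delta h\,\tilde e_A\tilde e_B+2(\delta b-b^2\delta h)\,e_Ae_B$. Therefore
\begin{equation}\label{traces}
\tfrac14\theta^{AB}\delta\bar q_{AB}=h'\delta b+b'\delta h-2b^2h'\delta h,\qquad
\tfrac14\theta^{AB}\theta_{AB}=2h'(b'-b^2h').
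\end{equation}
The two helicities of the shear are $h'$ and $b'-b^2h'$. They are called $\lambda_0$ and $\bar\lambda_0$ in \cite{RZ2}, and we keep both.

The celestial transformations are chiral, so they are complex vector fields on phase space, already at null infinity. We thus define $\cP$ as the space of complex $(\cA,h,b,k)$, with $\cA$ nowhere zero, that solve \eqref{Ray} and satisfy
\begin{equation}\label{bc}
\boxed{\;b=0\ \text{ on }S_-,\qquad h-h_+\ \text{ vanishes to infinite order on }S_+,\;}
\end{equation}
where $h_+(x^A)$ is arbitrary but fixed. The first condition does not restrict a real solution, since it holds once $\mathring q$ is chosen conformal to the metric of $S_-$. The second one replaces the Schwartz falloff of \cite{RZ2}, and $h_+$ allows for memory. Hence every real vacuum solution whose shear vanishes to infinite order on $S_+$ belongs to such a space $\cP$. No condition is placed on $\theta$, $V_1$ or $P_A$.

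\section{From the horizon to the Ashtekar--Streubel phase space}
\label{sec:AS}

In this section, we absorb all the non-linearities of \eqref{Ray} and \eqref{pot} into a change of variables.

\subsection{Complex dressed time}

We define a function $U$ on $\cH$ by
\begin{equation}\label{U}
\boxed{\;U''=(k+bh')\,U',\qquad U=0,\quad U'=1\quad\text{on }S_-.\;}
\end{equation}
Without the term $bh'$, this is the dressing time of \cite{CFL1}. The extra term is the connection of the dyad $(e,\tilde e)$ along the generators, of the kind that appears in self-dual variables \cite{Wieland}. It makes $U$ complex even for real data. This causes no difficulty and requires no analyticity, because we never use $U$ as a coordinate. We only use the fact that $U'=\exp\int_{v_-}^v(k+bh')$ is nowhere zero, and define
\begin{equation}\label{ops}
\dot f=\partial_Uf=\frac{f'}{U'},\qquad Df=\eth f-\dot f\,\eth U,\qquad \hd f=\delta f-\dot f\,\delta U,\qquad \int_\cH f=\int dv\oint U'f .
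\end{equation}

The derivations $\partial_U$, $D$ and $\hd$ commute with each other. Indeed, $\partial_v$, $\eth$ and $\delta$ commute, so each commutator is a multiple of $\partial_v$. It also annihilates $U$, because $\dot U=1$ and $DU=\hd U=0$. Hence it is zero. The same argument gives $[\hd_1,\hd_2]=0$ for commuting variations. We also have
\begin{equation}\label{parts}
U'Df=\eth(U'f)-(f\,\eth U)',\qquad U'\hd f=\delta(U'f)-(f\,\delta U)'.
\end{equation}
On $S_-$ we have $D=\eth$ and $\hd=\delta$. The second identity then implies
\begin{equation}\label{varint}
\delta\int_\cH f=\int_\cH\hd f\qquad\text{if $f=0$ on $S_+$.}
\end{equation}

\subsection{Symplectic structure}

Let us introduce the momentum
\begin{equation}\label{Pi}
\Pi=2\cA\,(\dot b-b^2\dot h)+\dot\cA\,b .
\end{equation}
By \eqref{U}, $U'^2\ddot\cA=\cA''-(k+bh')\cA'$. Together with \eqref{traces}, this turns the Raychaudhuri equation into
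\begin{equation}\label{Ray2}
\ddot\cA+\Pi\,\dot h=0 .
\end{equation}
Next, we insert \eqref{traces} in \eqref{pot} and use $\cA h'\delta b=\cA\,\delta(bh')+(\cA b)'\delta h-(\cA b\,\delta h)'$. This gives
\begin{equation}
\vartheta=U'\Pi\,\delta h+\cA\,\delta(k+bh')-(\cA b\,\delta h)' .
\end{equation}
The middle term is $\cA(\delta\ln U')'=(\cA\,\delta\ln U'-\dot\cA\,\delta U)'+U'\ddot\cA\,\delta U$. Using \eqref{Ray2}, we obtain the pointwise identity
\begin{equation}\label{key}
\vartheta=U'\,\Pi\,\hd h+\big(\cA\,\delta\ln U'-\dot\cA\,\delta U-\cA b\,\delta h\big)' .
\end{equation}
The conditions \eqref{bc} have not been used so far. With them, the three terms in parentheses vanish on $S_-$, while $\delta h$ and $\hd h$ vanish on $S_+$. Taking a second variation with \eqref{varint}, we find
\begin{equation}\label{Darboux}
\Om=\frac1{8\pi G}\int_\cH\hd h\wedge\hd\Pi+\Om_+,\qquad
\Om_+=\frac1{8\pi G}\oint_{S_+}\big(\delta\dot\cA\wedge\delta U-\delta\cA\wedge\delta\ln U'\big).
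\end{equation}
The term $\Om_+$ contains the translation and boost corner pairs familiar from \cite{CFL1,CFL2}.

The variables in \eqref{Darboux} are unconstrained. Suppose we are given $h$ as in \eqref{bc}, any $\Pi$, any $U$ with the initial values \eqref{U} and $U'\neq0$, and the values of $\cA$ and $\dot\cA$ on $S_+$. We recover the solution in three steps:
\begin{enumerate}
\item $\cA$ follows by integrating \eqref{Ray2} twice from $S_+$.
\item $b$ is the solution of the first-order equation \eqref{Pi} that vanishes on $S_-$.
\item $k=U''/U'-bh'$.
\end{enumerate}
The requirements that $\cA\neq0$ and that $b$ exists on all of $\cH$ are open conditions. Hence these data are coordinates on $\cP$, and any variation of them defines a solution of the linearized Einstein equations.

We now define the analogues of the news and of the Bondi shear by\footnote{If $\mathring q$ is dimensionless, dimensional analysis gives $N=\ell^2\ddot h$ and $\ddot C=\ell^{-2}\Pi$, with $\ell$ an arbitrary constant length. We set $\ell=1$.}
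\begin{equation}\label{NC}
N=\ddot h,\qquad \ddot C=\Pi,\qquad C=\dot C=0\ \text{ on }S_- .
\end{equation}
The field $N$ is arbitrary, except that it vanishes to infinite order on $S_+$, and it determines $h$ through \eqref{bc}. Two integrations by parts give
\begin{equation}\label{cornerminus}
\int_\cH\hd N\wedge\hd C=\int_\cH\hd h\wedge\hd\Pi-\oint_{S_-}\big(\delta\dot h\wedge\delta C-\delta h\wedge\delta\dot C\big).
\end{equation}
The last term is zero by \eqref{NC}. We conclude that the Einstein--Hilbert form on $\cP$ is exactly
\begin{equation}\label{AS}
\boxed{\;\Om=\frac1{8\pi G}\int_\cH\hd N\wedge\hd C+\Om_+ .\;}
\end{equation}
A variation is in the kernel of $\Om$ if and only if $\hd N=\hd C=0$ and it preserves $\cA,\dot\cA,U,U'$ on $S_+$. These are the reparametrizations of $v$ that are trivial to first order on both cuts. In particular, a vector in the kernel with $\delta U=0$ is zero.

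It will be convenient to also consider the extended space $\cP_{\rm ext}$, in which the values of $C$ and $\dot C$ on $S_-$ are two additional free fields. We equip it with the form \eqref{AS}, which differs from the Einstein--Hilbert one by the corner term in \eqref{cornerminus}. The two fields play the roles of the supertranslation Goldstone mode and of the Geroch tensor at null infinity. Setting them to zero gives back $\cP$.

The self-duality conditions $\bar\lambda_0=0=\theta$ used in \cite{RZ1,RZ2} imply $\Pi=0$. They select the zero section of the cotangent bundle in \eqref{Darboux}, which explains why the radiative part of the leading symplectic structure vanishes in those works.

\subsection{Recursion relations}

The celestial hierarchy \cite{FPR} for aspects $Q_s$ of spin weight $s$ reads, in our variables,
\begin{equation}\label{rec}
\boxed{\;\dot Q_s=DQ_{s-1}-(s+1)\,C\,Q_{s-2},\qquad s\geq-1,\qquad Q_{-2}=\dot N .\;}
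\end{equation}
Its first members are solved by
\begin{equation}\label{lowQ}
\begin{split}
Q_{-1}&=DN,\\
Q_0&=\dot\cA+D^2\dot h+\dot C\dot h-CN,\\
Q_1&=-2J+D\big(\cA+D^2h+2\dot Ch-C\dot h\big)+2\dot C\,Dh-2C\,D\dot h,
\end{split}
\end{equation}
where $J$ is a dressed version of the twist,
\begin{equation}\label{J}
J=\tfrac12\cA P_Am^A-\cA\,\eth\ln U'+(\dot\cA-\Pi h)\,\eth U+\cA b\,\eth h+\eth(\cA bh)+\bar\eth(\dot C-\cA b).
\end{equation}
Indeed, differentiating \eqref{lowQ} and using only $N=\ddot h$ and $\ddot C=\Pi$, we get
\begin{align}
\dot Q_0-DQ_{-1}+CQ_{-2}&=\ddot\cA+\Pi\dot h,\\
\dot Q_1-DQ_0+2CQ_{-1}&=-2\big(\dot J-\Pi\,Dh-D(\Pi h)\big).\label{Q1eq}
\end{align}
The first right-hand side is the Raychaudhuri constraint \eqref{Ray2}. We show in Appendix \ref{app:Damour} that the second one vanishes precisely when the $m^A$ component of the Damour equation holds. For real data, the other component is its complex conjugate. The two horizon constraints are therefore the $s=0$ and $s=1$ members of the hierarchy.

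For $s\geq2$, we define $Q_s$ by integrating \eqref{rec} along the generators, with any choice of values on $S_+$. We denote by $Q^\circ_s$ the solution of \eqref{rec} that has zero values on $S_+$ for all $s\geq-1$. It vanishes there to infinite order.

\section{Celestial symmetries at the horizon}
\label{sec:sym}

In this section, we construct the charges and compute their algebra. We first derive the general identities on $\cP_{\rm ext}$, and then restrict them to $\cP$.

\subsection{Tower of surface charges}

A symmetry parameter $T$ is a finite collection of field-independent functions $T_s(x^A)$, $s\geq-1$, of spin weight $-s$. Following \cite{KMRY,CF2}, we extend it to $\cH$ by solving the dual equations
\begin{equation}\label{dual}
\dot\tau_s=D\tau_{s+1}+(s+3)\,C\,\tau_{s+2},\qquad \tau_s=T_s\ \text{ on }S_- .
\end{equation}
This system is triangular. It has a unique solution with finitely many non-zero components, obtained by successive integrations starting from the highest spin.

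We collect all the spins using a formal variable $\zeta$:
\begin{equation}
\tau=\sum_{s\geq-1}\tau_s\zeta^{s+1},\qquad Q=\sum_{s\geq-2}Q_s\zeta^{-s-3},\qquad L=D-\zeta\partial_U+C\partial_\zeta .
\end{equation}
We identify $T$ with the polynomial $\tau|_{S_-}$. Comparing powers of $\zeta$, the relations \eqref{rec} are equivalent to $LQ=-\dot Q_{-2}$. Similarly, the equations \eqref{dual} state that $L\tau$ is independent of $\zeta$:
\begin{equation}\label{Ltau}
L\tau=\eta_T,\qquad \eta_T=D\tau_{-1}+C\tau_0 .
\end{equation}

Let $\Res$ denote the coefficient of $\zeta^{-1}$, and let $\phi$ be any polynomial in $\zeta$ whose coefficients have the same spin weights as those of $\tau$. Neither $\phi\,LQ$ nor a $\zeta$-derivative has a residue, so
\begin{equation}
\Res(Q\,L\phi)=\Res L(\phi Q)=D\Res(\phi Q)-\partial_U\Res(\zeta\phi Q).
\end{equation}
Multiplying by $U'$ and integrating over a cut with \eqref{parts}, we obtain
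\begin{equation}\label{master}
\partial_v\oint\Res\big[(\zeta+\eth U)\,\phi\,Q\big]=-\oint U'\Res(Q\,L\phi).
\end{equation}
For $\phi=\tau$, the right-hand side is $-\oint U'\dot N\eta_T$. This leads to the surface charges and their flux-balance law:
\begin{equation}\label{flux}
\boxed{\;\begin{aligned}
H_T&=\frac1{8\pi G}\oint\Big[\sum_{s\geq-1}\tau_s\,\big(Q_s+Q_{s-1}\,\eth U\big)+N\eta_T\Big],\\
\partial_vH_T&=\frac1{8\pi G}\oint U'\,N\,\dot\eta_T .
\end{aligned}\;}
\end{equation}
All the charges are conserved on any interval of $v$ where $N=0$, and in particular where the shear vanishes. The expansion, twist and surface gravity are arbitrary. At linear order around a non-expanding horizon, $U'^2N=h''-\frac12V_1h'$ is the Weyl scalar $\Psi^0_4$, so this criterion agrees to that order with the one of \cite{RZ2}.

\subsection{Canonical generators}

We define a vector field $\delta_T$ on $\cP_{\rm ext}$ by requiring that it leaves invariant $U$ and the values of $\cA$, $\dot\cA$ on $S_+$, and that
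\begin{equation}\label{transf}
\begin{split}
\delta_TC&=\dot\eta_T=D^2\tau_0+\tau_0\dot C+2\tau_1DC+3C\,D\tau_1+3C^2\tau_2,\\
\delta_TN&=\Res(Q^\circ\partial_\zeta\tau)=\sum_{s\geq0}(s+1)\,\tau_s\,Q^\circ_{s-2}.
\end{split}
\end{equation}
Since $\delta_TN$ vanishes to infinite order on $S_+$, this is an allowed variation. By the reconstruction given below \eqref{Darboux}, it solves the linearized Einstein equations. Note that $\hd_T=\delta_T$. The integrated flux is
\begin{equation}\label{F}
\cF_T=H_T(v_+)-H_T(v_-)=\frac1{8\pi G}\int_\cH N\,\delta_TC .
\end{equation}

For a parameter of pure spin $-1$, we have $\tau=T_{-1}$, so $\delta_T=0$ and $\cF_T=0$. For spin $0$ we have $\tau_0=T_0$, and for spin $1$ we have $\tau_1=T_1$ and $\tau_0=U\eth T_1$. Thus
\begin{equation}
\delta_{T_0}C=T_0\dot C+\eth^2T_0,\qquad
\delta_{T_1}C=\big(2T_1D+3\eth T_1+U\eth T_1\,\partial_U\big)C+U\eth^3T_1 ,
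\end{equation}
which are the usual supertranslation and superrotation laws. From spin $2$ on, the transformations are non-linear in $C$ and non-local along the generators.

We now vary \eqref{F}. An arbitrary variation of \eqref{Ltau} gives
\begin{equation}\label{vartau}
L\,\hd\tau=\hd\eta_T-\hd C\,\partial_\zeta\tau,\qquad \hd\tau=0\ \text{ on }S_- .
\end{equation}
We apply \eqref{master} with $\phi=\hd\tau$ and $Q=Q^\circ$, and integrate over $v$. The left-hand side drops out, because $\phi$ vanishes on $S_-$ and $Q^\circ$ vanishes on $S_+$. We are left with $\int_\cH\dot N\,\hd\eta_T=\int_\cH\delta_TN\,\hd C$. On $S_-$ we have $\hd\eta_T=T_0\,\delta C$, so one integration by parts yields
\begin{equation}\label{adjoint}
\int_\cH N\,\hd(\delta_TC)=-\int_\cH\delta_TN\,\hd C-\oint_{S_-}T_0\,N\,\delta C .
\end{equation}
The contraction of $\delta_T$ with $\Om_+$ is zero. Combining \eqref{varint}, \eqref{AS} and \eqref{adjoint}, we find
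\begin{equation}\label{Ham}
\boxed{\;\Om(\delta,\delta_T)=\delta\cF_T+\frac1{8\pi G}\oint_{S_-}T_0\,N\,\delta C .\;}
\end{equation}
The last term is the symplectic flux through the initial cut, which is displaced only by $T_0$. Whenever this term vanishes, $\cF_T$ is the canonical generator of $\delta_T$.

\subsection{Charge algebra}

Consider the bracket $\{f,g\}_\zeta=\dot f\,\partial_\zeta g-\dot g\,\partial_\zeta f$. The operator $L$ is a derivation of it, because $D$ commutes with $\partial_U$ and $\partial_\zeta$, and $-\zeta\partial_U+C\partial_\zeta$ has zero divergence in $(U,\zeta)$. For two parameters $T$ and $\tilde T$, equations \eqref{Ltau} and \eqref{vartau} then give
\begin{equation}
L\{\tau,\tilde\tau\}_\zeta=\dot\eta_T\,\partial_\zeta\tilde\tau-\dot\eta_{\tilde T}\,\partial_\zeta\tau,\qquad
L\,\delta_T\tilde\tau=\delta_T\eta_{\tilde T}-\dot\eta_T\,\partial_\zeta\tilde\tau .
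\end{equation}
It follows that the polynomial $\tau^*=\{\tau,\tilde\tau\}_\zeta+\delta_T\tilde\tau-\delta_{\tilde T}\tau$ obeys
\begin{equation}
L\tau^*=\delta_T\eta_{\tilde T}-\delta_{\tilde T}\eta_T .
\end{equation}
The right-hand side does not depend on $\zeta$. Hence $\tau^*$ solves the dual equations, with initial value $[T,\tilde T]:=\{\tau,\tilde\tau\}_\zeta\big|_{S_-}$. Applying $\partial_U$, we obtain
\begin{equation}\label{closure}
[\delta_T,\delta_{\tilde T}]\,C=\delta_{[T,\tilde T]}\,C .
\end{equation}

The initial value is explicit. For a parameter of pure spin $s\geq0$, the equations \eqref{dual} give, on $S_-$,
\begin{equation}
\partial_\zeta\tau=(s+1)T_s\,\zeta^s,\qquad \dot\tau=\eth T_s\,\zeta^s+(1-\delta_{s,0})(s+1)\,C\,T_s\,\zeta^{s-1}.
\end{equation}
Therefore
\begin{equation}\label{parambracket}
\begin{split}
[T_{s_1},\tilde T_{s_2}]={}&\big((s_2+1)\tilde T_{s_2}\eth T_{s_1}-(s_1+1)T_{s_1}\eth\tilde T_{s_2}\big)\,\zeta^{s_1+s_2}\\
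&+(\delta_{s_2,0}-\delta_{s_1,0})(s_1+1)(s_2+1)\,C|_{S_-}\,T_{s_1}\tilde T_{s_2}\,\zeta^{s_1+s_2-1}.
\end{split}
\end{equation}
Parameters of spin $-1$ are central. The field-dependent term in the second line is absent if $C=0$ on $S_-$, or if $s_1,s_2\geq1$.

Finally, we multiply \eqref{closure} by $N$, integrate over $\cH$, and use \eqref{adjoint} on each of the two terms of the commutator. With $\{\cF_T,\cF_{\tilde T}\}:=\Om(\delta_T,\delta_{\tilde T})$, the result is
\begin{equation}\label{general}
\{\cF_T,\cF_{\tilde T}\}=\cF_{[T,\tilde T]}+\frac1{8\pi G}\oint_{S_-}N\,\big(\tilde T_0\,\delta_TC-T_0\,\delta_{\tilde T}C\big).
\end{equation}
This identity is exact on $\cP_{\rm ext}$.

\subsection{Canonical $Lw_{1+\infty}$ symmetries}
\label{sec:realizations}

We now exhibit three settings in which the $\delta_T$ are tangent to the phase space, the boundary terms in \eqref{Ham} and \eqref{general} vanish, and the bracket \eqref{parambracket} is field-independent.

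\paragraph{(a) The loop algebra on the Einstein phase space}
Let $S$ be a sphere and $\mathring q$ be round, with $m^A\partial_A\propto(1+z\bar z)\partial_z$. The modes of $Lw_{1+\infty}$ have poles, which we place at $z=0,\infty$ and surround by two arbitrarily small fixed caps. Let $\cP_\wedge\subset\cP$ be defined by two conditions: $C$ vanishes to infinite order on $S_-$, and $N=C=0$ on the generators through the caps. Every real solution whose shear vanishes on those generators, and to infinite order on $S_\pm$, lies in such a space.

The functions $f_1=(1+z\bar z)^{-1}$ and $f_2=zf_1$ satisfy $\eth^2f_i=0$. Their Wronskian $\varpi=f_1\eth f_2-f_2\eth f_1=f_1^2\,\eth z$ has no zero away from the poles, and $\eth\varpi=\eth\bar z=0$. We set
\begin{equation}\label{modes}
y_i=\frac{f_i\,\zeta+U\,\eth f_i}{\varpi},\qquad
w^p_{n,a}=\varpi\,\bar z^{\,a}\,y_2^{\,p+n-1}\,y_1^{\,p-n-1},
\end{equation}
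where $a\in\mathbb Z$ and $p\pm n-1$ are non-negative integers. At $U=0$, $w^p_{n,a}$ is a field-independent parameter $T$ of pure spin $s=2p-3$. Since $\{y_2,y_1\}_\zeta=1/\varpi$, we have
\begin{equation}\label{Lw}
\{w^{p_1}_{n_1,a_1},w^{p_2}_{n_2,a_2}\}_\zeta=2\big(n_1(p_2-1)-n_2(p_1-1)\big)\,w^{p_1+p_2-2}_{n_1+n_2,\,a_1+a_2},
\end{equation}
which is the algebra $Lw_{1+\infty}$.

Both $y_i$ are annihilated by $D-\zeta\partial_U$, so $Lw^p_{n,a}=0$ wherever $C=0$. On $\cP_\wedge$, the solution $\tau$ of \eqref{dual} therefore coincides with $w^p_{n,a}$ over the caps, and to infinite order on $S_-$. Hence $\eta_T$ and $\delta_TC$ vanish in the same sense. The $Q^\circ_s$ vanish over the caps, and so does $\delta_TN$. This shows that $\delta_T$ is smooth and tangent to $\cP_\wedge$. The poles do not affect the derivation of \eqref{Ham} and \eqref{general}, since each integrand there contains a factor that vanishes over the caps. The boundary terms are zero because $\delta C=0$ on $S_-$, and $[T,\tilde T]$ is given by \eqref{Lw} at $U=0$.

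\paragraph{(b) Smooth parameters on the Einstein phase space}
Let $S$ be arbitrary, and let the $T_s$ be arbitrary smooth functions with $s\geq2$. No wedge condition $\eth^{s+2}T_s=0$ is imposed. On $\cP$ we have $C=O(U^2)$ near $S_-$. Then \eqref{dual} gives $\tau_1=O(U)$ and $\tau_0=O(U^2)$, and \eqref{transf} gives $\delta_TC=O(U^2)$. Hence $\delta_T$ is tangent to the whole of $\cP$. The boundary terms are zero because $T_0=0$, and these parameters close under \eqref{parambracket}.

\paragraph{(c) Smooth parameters on the extended phase space}
On $\cP_{\rm ext}$, there is no tangency condition to check. For arbitrary smooth parameters with $s\geq1$, the boundary terms and the second line of \eqref{parambracket} vanish, and the parameters again close.

\medskip
In each of the three cases, $\cF_T$ generates $\delta_T$, and for spins $s_1,s_2\geq0$ in the allowed set we obtain
\begin{equation}\label{main}
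\boxed{\;\begin{gathered}
\{\cF_{T_{s_1}},\cF_{\tilde T_{s_2}}\}=\cF_{T_{s_1+s_2-1}},\\
T_{s_1+s_2-1}=(s_2+1)\,\tilde T_{s_2}\eth T_{s_1}-(s_1+1)\,T_{s_1}\eth\tilde T_{s_2}.
\end{gathered}\;}
\end{equation}
This is the bracket of \cite{RZ2,DeSimone}, now valid on-shell, with both helicities, and to all orders in the fields. In cases (a) and (b), the symplectic structure is the unmodified Einstein--Hilbert one.

The vector fields obey the same algebra. Indeed, the commutator of two Hamiltonian vector fields is generated by the Poisson bracket of their generators. So $[\delta_T,\delta_{\tilde T}]-\delta_{[T,\tilde T]}$ lies in the kernel of $\Om$, and it is zero because it preserves $U$. Appendix \ref{app:faithful} shows that only the central parameters $T_{-1}$ act trivially.

Arbitrary smooth supertranslations can be included in case (c) as follows. At every point of $\cP\subset\cP_{\rm ext}$ where $N=0$ on $S_-$, the extra terms in \eqref{Ham}, \eqref{parambracket} and \eqref{general} all vanish. Thus \eqref{main} holds at these points for all smooth parameters with $s\geq0$. This covers every real solution whose shear is switched off at both ends. A generic $T_0$ does not preserve this locus, and away from it the bracket \eqref{parambracket} is that of a Lie algebroid, as at null infinity \cite{CF1,CF2}.

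\subsection{Black hole horizons}

Although the variables are complex, the lowest charges reproduce familiar real quantities. Consider a real radiating horizon that settles down, so that $\theta=0$ on $S_+$, and whose shear vanishes near both cuts. We take $v$ such that $k=0$. The term $\int_\cH N\eth^2T_0$ in \eqref{F} is a total derivative and drops out. Integrating the other term by parts and using \eqref{Ray2}, we find
\begin{equation}
8\pi G\,\cF_{T_0}=-\int_\cH T_0\,\Pi\,\dot h=\int_\cH T_0\,\ddot\cA=-\oint_{S_-}T_0\,\cA' .
\end{equation}
The original form \eqref{Ray} of the Raychaudhuri equation then gives
\begin{equation}
\cF_{T_0}=-\frac1{32\pi G}\int dv\,d^2x\,\sqrt q\;T_0\,\theta_{AB}\theta^{AB}.
\end{equation}
Up to the overall sign convention, this is the flux of gravitational-wave energy through the horizon, weighted by $T_0$. No weak-field approximation has been made.

On a Kerr horizon we have $h=b=0$, $\cA=\cA(x^A)$, and $k=\kappa$ is the surface gravity. Then $U=(e^{\kappa(v-v_-)}-1)/\kappa$ is the affine parameter and $N=C=0$. The aspects \eqref{lowQ} reduce to $Q_{-1}=Q_0=0$ and $Q_1=\eth\cA-\cA P_Am^A$. Taking $\mathring q$ axisymmetric and $2(T_1m^A+\bar T_1\bar m^A)\partial_A=\partial_\phi$, we get
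\begin{equation}
2\,\mathrm{Re}\,H_{T_1}=-\frac1{16\pi G}\int_Sd^2x\,\sqrt q\,P_\phi ,
\end{equation}
which is the Komar integral for the angular momentum.

\section{Discussion}
\label{sec:disc}

We have shown that the non-linear phase space of vacuum gravity on a null segment is an Ashtekar--Streubel phase space, up to decoupled corner pairs, and that $Lw_{1+\infty}$ acts canonically on it. The self-duality conditions of \cite{RZ2} were needed to make the time and angular derivatives commute. Here $\partial_U$ and $D$ commute on every solution, and the time dependence of the metric is carried entirely by the canonical variables.

We close with the limits of the result and some open questions.
\begin{itemize}
\item The transformations are infinitesimal and complex, and they do not preserve the reality conditions \eqref{real}. We have not shown that they integrate to finite flows. They are symmetries of the characteristic phase space, and they do not imply that the full Einstein equations are integrable.

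\item The aspects $Q_s$ with $s\geq2$ are defined by integration along the generators. We have not identified them in the radial expansion of the Weyl tensor. Their precise relation to the charges of \cite{RZ2,KMR,DeSimone} remains to be found.

\item The realization depends on the initial cut, on the normalization of $\partial_v$ there, on the reference metric and on the length $\ell$. It also requires the absence of caustics and of radiation on $S_+$. Allowing radiation through $S_+$ would produce further corner terms.

\item Since $\Lambda$ does not enter \eqref{Ray}, \eqref{Dam} or \eqref{pot}, the undeformed algebra acts on cosmological horizons as well. It would be interesting to relate it to the $\Lambda$-deformed algebra studied at the boundary of (A)dS$_4$ \cite{AdS}.

\item The coordinates $(h,\Pi)$ have free-field brackets after the Raychaudhuri constraint has been solved. They may be useful for quantizing the spin $2$ sector on null hypersurfaces, where the difficulty would move to the reality conditions.
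\end{itemize}

\appendix

\section{Damour equation as a recursion relation}
\label{app:Damour}

In this appendix, we assume the Raychaudhuri equation and show that the right-hand side of \eqref{Q1eq} vanishes if and only if the $m^A$ component of \eqref{Dam} holds.

Let $Y(x^A)$ have spin weight $-1$, and let $\delta_Y$ act on $(q_{AB},k)$ as the Lie derivative along $Y^A=Ym^A$, with $\mathring q$ held fixed. We contract \eqref{Dam} with $Y^A$ and integrate by parts on the cut. Since $\theta^B{}_A\nabla_BY^A=\frac12\theta^{AB}\delta_Y\bar q_{AB}$, the $m^A$ component of \eqref{Dam} is equivalent to
\begin{equation}\label{smeared}
\tfrac12\,\partial_v\oint\cA\,YP_Am^A=\oint\vartheta(\delta_Y)\qquad\text{for all }Y .
\end{equation}
The Lie derivatives of the dyad in \eqref{param} are
\begin{equation}
\mathcal L_Ye_A=\eth Y\,e_A+\delta_Yh\;m_A,\qquad \mathcal L_Y\tilde e_A=\delta_Yb\;e_A+b\,\delta_Yh\;m_A,
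\end{equation}
with
\begin{equation}
\delta_Yh=Y\eth h-h\,\eth Y+\bar\eth Y,\qquad \delta_Yb=\eth(Yb).
\end{equation}
The term $\eth Y\,e_A$ is absorbed in $\delta_Y\cA=\eth(Y\cA)$. It follows that $\delta_Y(k+bh')=Y\eth(k+bh')$, and hence $\delta_YU=Y\eth U$.

The identity \eqref{key} does not rely on \eqref{bc}, so we may evaluate it on $\delta_Y$. Inserting it in \eqref{smeared} and removing the arbitrary function $Y$, we obtain
\begin{multline}
\Big(\tfrac12\cA P_Am^A-\cA\,\eth\ln U'+\dot\cA\,\eth U+\cA b\,\eth h+\eth(\cA bh)-\bar\eth(\cA b)\Big)'\\
=U'\Pi\,Dh+\eth(U'\Pi h)-\bar\eth(U'\Pi).
\end{multline}
By \eqref{parts}, $\eth(U'\Pi h)=U'D(\Pi h)+(\Pi h\,\eth U)'$. Moreover, $\bar\eth(U'\Pi)=(\bar\eth\dot C)'$. Moving these two $v$-derivatives to the left produces $J'$, with $J$ as in \eqref{J}. The equation becomes
\begin{equation}
\dot J=\Pi\,Dh+D(\Pi h),
\end{equation}
as required.

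\section{Independence of the generators}
\label{app:faithful}

Let $T$ have highest spin $n\geq0$, with $T_n\not\equiv0$. At fixed $U$, the variation $\delta_TC$ is a polynomial in $C$. Let $\mathcal D_TC$ be its linear part, and let $\tau^{(0)}_s$ be the solution of \eqref{dual} at $C=0$. Differentiating $\eta_T$ repeatedly and using \eqref{dual} at each step, we find
\begin{equation}\label{linear}
\partial_U^{\,n}\,\mathcal D_TC=\sum_{s=0}^n(s+1)\,D^s\,\partial_U^{\,n+1-s}\big(\tau^{(0)}_sC\big).
\end{equation}
This is a differential operator of order $n+1$ in which $D^n\dot C$ has coefficient $(n+1)T_n$. Since $D$ and $\partial_U$ are pointwise independent, neither this operator nor any of its further $U$-derivatives annihilates all the $C$ supported near an interior point where $T_n\neq0$. A polynomial that vanishes on an open set vanishes identically. Hence $\delta_T\neq0$ in each of the settings (a), (b) and (c).

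The generators are also independent as functions of real data alone. Take $k=0$, $h_+=0$, $\cA=1$ and $\cA'=0$ on $S_+$, and $h=\epsilon g$ with $b$ given by \eqref{real}. Here $g$ is supported away from $S_\pm$, and away from the caps in case (a). Then $U=v-v_-+O(\epsilon^2)$, $N=\epsilon g''+O(\epsilon^3)$ and $\dot C=2\epsilon\bar g+O(\epsilon^3)$. The term of order $\epsilon^2$ in $\cF_T$ is
\begin{equation}
\frac1{4\pi G}\int dv\oint g\;\partial_v^2\,\mathcal D_T\Big(\int_{v_-}^v\bar g\Big).
\end{equation}
This is a sesquilinear form in $g$. If it vanished for all $g$, polarization would give $\partial_v^2\mathcal D_T=0$ on compactly supported functions, in contradiction with \eqref{linear}.

\end{document}
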